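\documentclass[aps,prl,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bPi}{\boldsymbol{\Pi}}
\newcommand{\bd}{\boldsymbol{\partial}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\gs}[1]{\langle #1 \rangle}

\begin{document}

\title{Hidden conformal symmetry of maximal R-symmetry violating amplitudes in type IIB superstring theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent Maximal R-symmetry violating tree amplitudes of the type IIB superstring are shown to obey the Ward identities of a spontaneously broken ten dimensional conformal symmetry, at every multiplicity and to all orders in $\alpha'$. As a consequence the order $\alpha'^{\,d+3}$ of all these amplitudes is fixed by the amplitude with $\max(d,4)$ legs and at most one further number. This is used to obtain the orders $\alpha'^7$ and $\alpha'^8$ in closed form for any number of legs.
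\end{abstract}

\maketitle

\section{Introduction}

Soft theorems turn a symmetry of a theory into relations between amplitudes with different numbers of legs. They are most powerful for amplitudes without poles, since a polynomial of given degree can be reconstructed from sufficiently many soft limits. Such relations are welcome in string theory. Integral formulas for massless tree amplitudes are known \cite{MSS,SS}, but their low energy expansion involves matrices of size $(n-3)!$ and is carried out one multiplicity $n$ at a time.

A class without massless poles was identified by Boels \cite{Boels}: the maximally R-symmetry violating (MRV) amplitudes of the type IIB superstring. He proposed to extend their first three orders, $\alpha'^3$, $\alpha'^5$ and $\alpha'^6$, to all multiplicity using the soft dilaton theorem. Green and Wen \cite{GW} completed this program with a covariant soft theorem, which also corrects the dependence on $n$, and studied the exact dependence on the coupling. At order $\alpha'^6$ they needed a six point string computation as input. Higher orders are not protected by supersymmetry and have been studied mainly at five points \cite{Boels5,GMS,DMPS,CD}. The obstacle is that the leading soft theorem misses terms such as $s_{12}s_{34}\cdots s_{2d-1,2d}+\textrm{perms}$. At order $\alpha'^{\,d+3}$ it therefore needs input with up to $2d$ legs, which is ten legs at order $\alpha'^8$.

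In this article it is shown that the next term in the soft expansion of MRV tree amplitudes is universal as well. The two terms are precisely the soft theorems for the Goldstone boson of broken conformal symmetry \cite{BW,DMMN} in ten dimensions. They reproduce the six point input of \cite{GW} from four points, and they bring the first two unprotected orders within reach at all multiplicity.

The closest earlier result is that of Di~Vecchia, Marotta, Mojaza and Nohle \cite{DMMN,DMM}, who found a special conformal generator in the soft limit of the real dilaton for NS-NS external states. That generator does not carry the scaling dimension of a massless scalar. Here the Ramond-Ramond axion supplies the missing term. Hidden conformal symmetries have also been observed in graviton tree amplitudes \cite{LMP} and in four point supergravity \cite{CHT}.

\section{Soft limits of MRV amplitudes}

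Let $Z$ be the holomorphic scalar at the bottom of the massless multiplet and $\bar Z$ its conjugate. The following facts are taken from \cite{Boels}. An MRV superamplitude has the form $\delta^{10}(\sum k_i)\,\delta^{16}(Q)\,\tilde A_n$, with $\tilde A_n$ a symmetric function of the momenta which has no massless poles for $n\geq5$. Moreover
\begin{equation}\label{eq:comp}
A(\bar Z_1,\bar Z_2,Z,\ldots,Z)\propto(k_1\cdot k_2)^4\,\tilde A_n\,,
\end{equation}
and this component vanishes if one $\bar Z$ is replaced by any other member of the multiplet.

The metric is mostly plus, $\alpha'=2$ and $s_{ij}=-k_i\cdot k_j$. At tree level
\begin{equation}\label{eq:VS}
\tilde A_4=\frac{\gamma(s_{12})\gamma(s_{13})\gamma(s_{23})}{s_{12}s_{13}s_{23}}\,,\qquad \gamma(s)=\frac{\Gamma(1-s)}{\Gamma(1+s)}\,.
\end{equation}
Apart from the supergravity term at four points, $\tilde A_n=\sum_{d\geq0}A_n^{(d)}$. Here $A_n^{(d)}$ is a polynomial of degree $2d$ in the momenta, the contribution at order $\alpha'^{\,d+3}$. The field $Z$ is normalized such that $A_5^{(0)}=3\zeta(3)$.

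The main result is that for all $n\geq4$ and $d\geq0$, and null momenta with $q+\sum_ik_i=0$,
\begin{equation}\label{eq:main}
A^{(d)}_{n+1}(k_1,\ldots,k_n,q)=(\nu_n+\K)\,A^{(d)}_n(k_1,\ldots,k_n)+\mathcal O(q^2)\,,
\end{equation}
where $\partial_i=\partial/\partial k_i$ and
\begin{equation}\label{eq:K}
\nu_n=n+\frac{d-5}{2}\,,\qquad
\K=\sum_{i=1}^n\left[q\cdot\partial_i+\frac14\,k_i^\mu q^\nu\partial_{i\mu}\partial_{i\nu}-\frac18\,(q\cdot k_i)\,\partial_i^2\right].
\end{equation}
The term $\nu_n$ is the tree level theorem of \cite{GW}. The term $\K$ is new.

Any homogeneous Lorentz invariant polynomial representing $A_n^{(d)}$ may be used in \eqref{eq:main}. Indeed, on shell $\K(k_i^2f)=(2+\frac12-\frac{10}{4})(q\cdot k_i)f=0$. For a covariant vector $f^\mu$ of degree $2d-1$,
\begin{equation}
\K\,\Big(\sum_ik_i\cdot f\Big)=\left[n+\frac{(2d-1)-9}{4}\right]q\cdot f+\mathcal O(q^2)\,,
\end{equation}
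where the $9$ comes from the Lorentz generator acting on $f^\mu$. This cancels against $\nu_n\sum_ik_i\cdot f=-\nu_n\,q\cdot f$.

The operators $4\nu_n$ and $4\K$ generate dilatations and special conformal transformations for a scalar of dimension four in ten dimensions. Regard the $\tilde A_n$ as the Taylor coefficients in $\varphi$ of a functional of a harmonic function $H=1-\varphi$. Then \eqref{eq:main} is the Ward identity \cite{DMMN} for
\begin{equation}\label{eq:sym}
\delta H=\xi\cdot\partial H+\tfrac25\,(\partial\cdot\xi)\,H\,,
\end{equation}
with $\xi$ a conformal Killing vector. This $SO(10,2)$ symmetry is broken by the vacuum $H=1$.

\section{Derivation of the soft theorem}

Equation \eqref{eq:main} will first be derived for $q$ parallel to one of the hard momenta, where two legs become plane waves in light-cone gauge. Bose symmetry then gives the general case. As usual, moduli integrals are defined by analytic continuation in the momenta.

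\subsection{Collinear legs as plane waves}

Fix a null vector $\ell$ and write $k\cdot k'=\bp\cdot\bp'+wp'^-+w'p^-$, with $w=\ell\cdot k$ and $\bp$ eight dimensional. Consider the amplitude $M$ with the following legs:
\begin{itemize}
\item a $\bar Z$ on leg $0$;
\item $r=n-2$ particles $Z$ on legs $j=1,\ldots,r$, with $w_j>0$ and $W=\sum_jw_j$;
\item a dilaton $(Z+\bar Z)/2$ with momentum $b\ell$;
\item a soft $Z$ with momentum $q=a\ell$.
\end{itemize}
The condition $w_j>0$ is no restriction for a polynomial identity. Let $c=a+b$ and let $M_0$ be the amplitude without the soft leg, in which the dilaton has momentum $c\ell$. By \eqref{eq:comp},
\begin{equation}\label{eq:norm}
M_0=\mathcal N\,c^4\tilde A_n\,,\qquad M=-4\,\mathcal N\,b^4\tilde A_{n+1}\,,
\end{equation}
with $\mathcal N\propto W^4$. The factor $-4$ is the normalization of the vertex operator used below and will be read off at five points. All expressions are evaluated in the frame $\sum_j\bp_j=0$, where $2c=\sum_j\bp_j^2/w_j$.

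After the Wick rotation $(z,\bar z)\to(x,y)$ of \cite{KLT}, a sphere amplitude becomes an integral over real $x_i,y_i$ of two chiral correlators times $\prod_{i<j}(x_{ij}y_{ij}+\ii0)^{k_i\cdot k_j}$. Each pair of orderings contributes a phase times two disk amplitudes, so any representation of the latter may be inserted. Legs $0,1,2$ are fixed at $\infty,0,1$.

Collinear kinematics has to be approached as a limit $\sigma\to0$, where $\sigma$ is the product of the two momenta. Their relative order contributes a phase $1$ or $e^{\ii\pi\sigma}$. Let $M'$ be the result of replacing this phase by $1$. Whenever the two legs are adjacent, $M'$ contains only the sum over their two orders, which is regular at $\sigma=0$. The remainder has a factor $e^{\ii\pi\sigma}-1$ and survives only where it multiplies the $\sigma^{-1/2}$ singularities of both disk amplitudes. These factorize into Yang-Mills vertices and $n$ point amplitudes, and by \eqref{eq:comp} only an intermediate $\bar Z$ contributes. Hence
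\begin{equation}\label{eq:split}
M=M'+\chi\,M_0\,,
\end{equation}
where $\chi$ depends on $a/b$ but not on $n$, $\alpha'$ or the other momenta.

For the legs $0,\ldots,r$ the light-cone representation of disk amplitudes will be used \cite{Mandelstam,GSW}. It is based on the map
\begin{equation}
\rho(x)=\sum_jw_j\log(x-x_j)\,,
\end{equation}
whose critical points $X_1,\ldots,X_{r-1}$ are the interaction points. Since $w_j>0$ these interlace the $x_j$ and do not collide. With $\bP=\ii\partial\mathbf X$ and the Koba-Nielsen factor removed, the chiral correlator is
\begin{equation}
C=J\,\Big\langle\prod_e\bP(X_e)\cdot\boldsymbol\Sigma(X_e)\Big\rangle\,.
\end{equation}
Here $\boldsymbol\Sigma$ is the vector spin field of the Green-Schwarz fermion $S^\alpha$. Neither the measure $J$ nor the fermion correlator depends on the $\bp_j$. The field $\bP(x)$ has expectation value $\sum_j\bp_j/(x-x_j)$ and propagator $\delta^{IJ}/(x-x')^2$. With $\bd_j=\partial/\partial\bp_j$, the equations $\rho'(X_e)=0$ give
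\begin{equation}\label{eq:harm}
\sum_jw_j\bd_jC=0\,,\qquad\Delta C=0\,,\qquad\Delta\equiv\sum_jw_j\bd_j^2\,.
\end{equation}
The second identity holds since $C$ is linear in each $\bP(X_e)$, and $\sum_jw_j/[(X_e-x_j)(X_f-x_j)]$ is proportional to $\rho'(X_e)-\rho'(X_f)$ for $e\neq f$.

In $M'$ the two legs along $\ell$ are abelian plane waves, which leave light-cone gauge intact. They enter through the vertex operators $\bP\,e^{a\rho}$ for a gluon and $\sqrt a\,j^\alpha e^{a\rho}$ for a gluino, where $j^\alpha=\sqrt{\rho'}\,S^\alpha$ \cite{GSW}. The dilaton is $\bP\cdot\tilde{\bP}$. The state $Z$ is obtained by adding the axion, which is a multiple of $a\,j^\alpha\tilde j^\alpha$.

Boost invariance excludes additional terms at the interaction points. Boosts scale $\rho$ and $1/a$ equally and $\rho$ is quadratic near $X_e$, so each power of $a$ lowers the dimension of the operator at $X_e$ by two. That operator has dimension $\frac32$, while the lowest available ones have dimension $\frac12$ and lie in $\mathbf8_v\oplus\mathbf8_c$. A constant potential is pure gauge, so a gluon would enter with a factor $a$ and require dimension $-\frac12$. A gluino would require an $\mathbf8_s$ of dimension $\frac12$. Neither exists.

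\subsection{Integrating out the plane waves}

Double poles can be removed by partial integration against $e^{a\rho(x)+b\rho(x')}$. Applying $\partial_x$ to $1/(x-X_e)$ and $(b\partial_x-a\partial_{x'})/c$ to $1/(x-x')$ gives
\begin{equation}
\frac1{(x-X_e)^2}\simeq\sum_j\frac{-a\,w_j}{(x-x_j)(X_e-x_j)}\,,\qquad
\frac1{(x-x')^2}\simeq-\frac{ab}{c}\sum_j\frac{w_j}{(x-x_j)(x'-x_j)}\,.
\end{equation}
Define $\bPi_j(a)=\bp_j-aw_j\bd_j$. One gluon then replaces $C$ by $\sum_m\bC_m/(x'-x_m)$, with $\bC_m=\bPi_m(b)\,C$. Two gluons replace it by
\begin{equation}\label{eq:two}
\sum_{j,m}\frac{\Pi^I_j(a)\,C^J_m+(a^2/c)\,w_j\,\delta_{jm}\,\delta^{IJ}\,C}{(x-x_j)(x'-x_m)}\,.
\end{equation}
Here $a^2/c=a-ab/c$, where the first term compensates the action of $\bd_j$ on the explicit $\bp_m$ in $\bC_m$.

The current $j^\alpha$ is single valued, is regular at the $X_e$ and falls off at infinity. It therefore acts as $\sum_jQ^\alpha_j/(x-x_j)$, where the kinematical supercharges obey $\{Q_j^\alpha,Q_l^\beta\}=w_j\delta_{jl}\delta^{\alpha\beta}$.

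The integral over the position of either plane wave is now the Wick rotation of
\begin{equation}
I_{jl}(a)=\int\frac{d^2z}{\pi}\,\frac{e^{a\tau(z)}}{(z-z_j)(\bar z-\bar z_l)}\,,\qquad\tau(z)=\sum_mw_m\log|z-z_m|^2\,.
\end{equation}
This matrix annihilates the vector $(w_j)$ from both sides, since that gives a total derivative. So does the symmetric matrix
\begin{equation}
N_{jl}=-\log|z_{jl}|^2\quad(j\neq l)\,,\qquad N_{jj}=\sum_{l\neq j}\frac{w_l}{w_j}\log|z_{jl}|^2\,.
\end{equation}
With $w=\mathrm{diag}(w_j)$, and up to an antisymmetric matrix of order $a$,
\begin{equation}\label{eq:Iexp}
I_{jl}(a)=\frac1a\left(\frac{\delta_{jl}}{w_j}-\frac1W\right)+N_{jl}+\frac a2\,(NwN)_{jl}+\mathcal O(a^2)\,.
\end{equation}

To prove this it suffices to contract with a real vector $v$ with $\sum_jv_j=0$. Then $v^TIv=\frac1\pi\int e^{a\tau}\,\partial f\,\bar\partial f$, where $f=\sum_jv_j\log|z-z_j|^2$. Cut out small circles around the $z_j$, on which $f$ and $\tau$ take the values $f_j$ and $\tau_j$. The interior of a circle gives $v_j^2e^{a\tau_j}/(aw_j)$. Outside, Green's identity for $f^2/2$ and the harmonic function $1+a\tau$ gives $\sum_j[\frac a2w_jf_j^2-(1+a\tau_j)v_jf_j]$. Since $v_j\tau_j/w_j-f_j=(Nv)_j$, the sum is \eqref{eq:Iexp}. At order $a^0$ the antisymmetric part is $\int df\wedge df'$, whose boundary terms vanish.

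The Koba-Nielsen factor of the legs $1,\ldots,r$ is $\mathcal E=\exp(-\frac12\sum N_{jl}\,\bp_j\cdot\bp_l)$. Define, for any value of $b$,
\begin{equation}\label{eq:F}
F(b)=\int\mathcal E\,\sum_{m,m'}I_{mm'}(b)\,\bC_m\cdot\tilde{\bC}_{m'}\,,
\end{equation}
integrated over the remaining $x_j,y_j$. Then $M_0=F(c)$.

The axion acts on an integrand as a multiple of $a\sum_{j,l}I_{jl}(a)\,Q_j^\alpha\tilde Q_l^\alpha$. This is where the MRV condition enters. Each leg $j\geq1$ carries a $Z$, which is annihilated by $Q_j+\ii\tilde Q_j$. The symmetric part of $Q_j^\alpha\tilde Q_l^\alpha$ therefore reduces to the number $4\ii w_j\delta_{jl}$, and the axion multiplies the integrand by
\begin{equation}\label{eq:axion}
-4a\sum_jw_jI_{jj}(a)+\mathcal O(a^2)=-4(r-1)-4a\,\mathrm{tr}(wN)+\mathcal O(a^2)\,.
\end{equation}
The overall coefficient is independent of $r$. Its value $-4$ is fixed next, together with $\chi$.

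\subsection{Four and five points}

For $r=2$ the matrix $I(a)$ is exactly $g(a)$ times the first term of \eqref{eq:Iexp}, with $g(a)=\gamma(-aw_1)\gamma(-aw_2)\gamma(aW)$. The momenta enter through $\bu=\sqrt{w_1w_2/W}\,(\bp_1/w_1-\bp_2/w_2)$, with $\bu^2=2c$, and $\bPi(a)$ reduces to $\bu-a\,\partial/\partial\bu$. Both correlators are linear in $\bu$, and by $SO(8)$ invariance their product may be normalized to $\bu_L\cdot\bu_R$. Hence
\begin{equation}
F(b)=\frac{g(b)}b\,(u^Ju^K-b\,\delta^{JK})^2=\frac{4g(b)}b\,(c^2-bc+2b^2)\,,\qquad M_0=8c\,g(c)\,.
\end{equation}
An axion in place of the dilaton gives $-4g(c)\,\bu^2=-M_0$. The coefficient in \eqref{eq:axion} is thus the one required by $A(\bar Z,Z,Z,Z)=0$.

At five points \eqref{eq:two} becomes $u^Iu^Ju^K-a\,\delta^{IK}u^J-b\,\delta^{JK}u^I-\frac{ab}c\,\delta^{IJ}u^K$, whose square is $16(c^2-ab)^2/c$. Including the axion,
\begin{equation}
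M'=\frac{16(c^2-ab)^2}{abc}\,g(a)g(b)-4g(a)F(b)=\frac{16b^3}{ac}\,g(a)g(b)\,.
\end{equation}
The five point MRV amplitude vanishes in supergravity, where $g=1$. This fixes
\begin{equation}\label{eq:chi}
\chi=-\frac{2b^3}{ac^2}\,,\qquad\textrm{so that}\qquad
\tilde A_5=\frac{c^2}{2ab}\left(1-\frac{g(a)g(b)}{g(c)}\right)\tilde A_4\,.
\end{equation}
The leading term is $3\zeta(3)$, which confirms the factor $-4$ in \eqref{eq:norm}. The next four non-vanishing orders agree with the collinear limit of the five point expansion in \cite{Boels}.

\subsection{The soft expansion at any multiplicity}

The dilaton part of the soft leg acts on $\bC_m\tilde{\bC}_{m'}$ in \eqref{eq:F}. Consider the first term of \eqref{eq:two} on both sides. The $1/W$ in \eqref{eq:Iexp} drops out, because $\sum_j\Pi^I_j(a)\,C^J_m\propto w_m$ by \eqref{eq:harm} and this is annihilated by $I(b)$. The antisymmetric part of $I(a)$ drops out against $\bp_j\cdot\bp_l$. Completing the derivatives of $\mathcal E$ in what remains gives
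\begin{equation}\label{eq:dil}
\sum_{j,l}I_{jl}(a)\,\bPi_j(a)\cdot\tilde{\bPi}_l(a)=\frac{2c}a-E+\frac a2\,(\Delta-\Delta_L-\Delta_R)+4a\,\mathrm{tr}(wN)+\mathcal O(a^2)\,.
\end{equation}
Here $E=\sum_j\bp_j\cdot\bd_j$ and $\Delta$ act on the whole integrand including $\mathcal E$, while $\Delta_{L,R}$ act on one correlator only. The trace, whose coefficient is half the number of transverse dimensions, contains logarithms of the moduli. It cancels exactly against the axion contribution \eqref{eq:axion}.

By \eqref{eq:harm}, $-\frac a2\Delta_L\bC_m=\frac ab(\bC_m-\bp_mC)$. The second term of \eqref{eq:two} contributes at this order only through the pole of $I(a)$, and replaces $\bC_m$ by $\frac ac\,\bp_mC$. The sum of the two is $\frac ab\,\bC_m+\mathcal O(a^2)$, and likewise on the right. Equation \eqref{eq:split} now reads
\begin{equation}
M=\left[\frac{2c}a+\frac{2a}b-4(r-1)-E+\frac a2\Delta\right]F(b)-\frac{2b^3}{ac^2}\,F(c)+\mathcal O(a^2)\,,
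\end{equation}
with derivatives taken at fixed $b$. Expanding $c=b+a$, the poles cancel and
\begin{equation}\label{eq:D}
M=-b^4\,\mathcal D\,\frac{F(b)}{b^4}+\mathcal O(a^2)\,,\qquad
\mathcal D=4n-10+E+2b\partial_b+a\left(4\partial_b+b\partial_b^2-\tfrac12\Delta\right).
\end{equation}

The function $F(b)/b^4$ equals $\mathcal N\tilde A_n$ on the locus where
\begin{equation}
\mu\equiv\tfrac12\Big(b\ell+\sum_jk_j\Big)^2=\tfrac12\Big(\sum_j\bp_j\Big)^2-W\sum_j\frac{\bp_j^2}{2w_j}+bW
\end{equation}
vanishes. Its extension away from this locus is immaterial. At the point of evaluation $\mu=-aW$, $w_j\bd_j\mu=-W\bp_j$ and $\Delta\mu=-8W(r-1)$, so for any regular $f$
\begin{equation}
\mathcal D(\mu f)=aW\,[4r-(4n-8)]\,f+\mathcal O(a^2)=\mathcal O(a^2)\,.
\end{equation}
One may therefore use a Lorentz invariant representative of $\tilde A_n$ with $k_0$ eliminated. On $A_n^{(d)}$ the operator $E+2b\partial_b$ equals $2d$, and the last term of $\mathcal D$ is $4\K$ for $q=a\ell$ in light-cone variables. Hence $\mathcal D=4(\nu_n+\K)$, and with \eqref{eq:norm} this is \eqref{eq:main} for collinear $q$.

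\subsection{General soft momenta}

Let $\Xi_n$ be the difference of the two sides of \eqref{eq:main}. It is polynomial in the momenta and vanishes at $q=0$, so $\Xi_n=q\cdot V_n+\mathcal O(q^2)$. The collinear result and Bose symmetry give $k_i\cdot V_n=0$ for every $i$. For $n\geq11$ generic momenta span ten dimensions, and so $V_n=0$.

To descend in $n$, choose representatives with $A^{(d)}_{n+1}(k,0)=\nu_nA_n^{(d)}(k)$ and set the last hard momentum $p$ in $\Xi_{n+1}$ to zero. On that leg only the term $q\cdot\partial_p$ of $\K$ survives. To first order in $q$,
\begin{equation}
\Xi_{n+1}\big|_{p=0}=(\nu_{n+1}-1)\,q\cdot\partial_pA^{(d)}_{n+1}-\nu_n\K A_n^{(d)}=\nu_n\,\Xi_n\,.
\end{equation}
Since $\nu_n>0$, this establishes \eqref{eq:main} for all $n\geq4$.

\section{Effective field theory expansion}

The data left free by \eqref{eq:main} can be counted with the soft rescaling of \cite{CKNST,LW}. Suppose two symmetric solutions of degree $d$ agree at $n-1\geq4$ points. Their difference $\delta A$ at $n$ points then vanishes quadratically in every soft limit.

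Generic momenta spanning $\min(10,n-2)$ dimensions obey a relation $\sum_i\lambda_ik_i=0$ with distinct non-zero $\lambda_i$. Under $k_i\to(1-z\lambda_i)k_i$ the difference becomes a polynomial of degree at most $2d$ in $z$ with $n$ double zeros. It therefore vanishes on these configurations if $n>d$. For $n\geq12$ this means $\delta A=0$. For $n\leq11$ it means that $\delta A$ is divisible by the Gram determinant of $n-1$ momenta, which is irreducible and has degree $n-1$ in the $s_{ij}$. (A parity odd part $\epsilon(k_1,\ldots,k_{10})\,h$ at $n=11$ is excluded by applying the same argument to $h$, which has degree at most ten in $z$ and eleven zeros.) Hence
\begin{equation}\label{eq:unique}
\delta A=0\quad\textrm{for }n>d+1\,,\qquad\delta A\propto\textrm{Gram}\quad\textrm{for }n=d+1\,.
\end{equation}
The order $\alpha'^{\,d+3}$ is thus fixed for all $n$ by the amplitude with $\max(d,4)$ legs and at most one value of the amplitude with $d+1$ legs.

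\subsection{Tree amplitudes to all multiplicity}

Let angle brackets denote the unrestricted sum of every label over all $n$ legs, with $s_{ii}=0$. For instance $\gs{s_{12}^2s_{23}^2}=\sum_{i,j,k=1}^ns_{ij}^2s_{jk}^2$. With $(x)_m=\Gamma(x+m)/\Gamma(x)$, it will be shown that for all $n\geq5$
\begin{multline}\label{eq:alln}
\tilde A_n=2\left(\tfrac32\right)_{n-4}\zeta(3)+\left(\tfrac52\right)_{n-4}\zeta(5)\,P_2+(3)_{n-4}\,\zeta(3)^2P_3\\
+\left(\tfrac72\right)_{n-4}\zeta(7)\,P_4+(4)_{n-4}\,\zeta(3)\zeta(5)\,P_5+\mathcal O(\alpha'^9)\,,
\end{multline}
where
\begin{align}
4\,P_2={}&\gs{s_{12}^2}\,,\qquad48\,P_3=2\gs{s_{12}^3}+3\gs{s_{12}s_{23}s_{31}}\,,\\
768\,P_4={}&24\gs{s_{12}^4}-56\gs{s_{12}^2s_{23}^2}+56\gs{s_{12}^2s_{23}s_{31}}+36\gs{s_{12}s_{23}s_{34}s_{41}}+17\gs{s_{12}^2s_{34}^2}\,,\\
30720\,P_5={}&720\gs{s_{12}^5}-2160\gs{s_{12}^3s_{23}^2}+1896\gs{s_{12}^3s_{23}s_{31}}+168\gs{s_{12}^2s_{23}^2s_{31}}\nonumber\\
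&+1200\gs{s_{12}^2s_{23}s_{34}s_{41}}+840\gs{s_{12}s_{23}s_{34}s_{41}s_{13}}+132\gs{s_{12}^2s_{23}s_{34}^2}\nonumber\\
&-2916\gs{s_{12}s_{23}s_{31}s_{14}^2}+304\gs{s_{12}^3s_{34}^2}+780\gs{s_{12}s_{23}s_{34}s_{45}s_{51}}\nonumber\\
&+481\gs{s_{12}s_{23}s_{31}s_{45}^2}\,.
\end{align}
The first line of \eqref{eq:alln} is known \cite{GW}, and the second is new. At six points $48P_3=10\sum_{i<j}s_{ij}^3+3\sum_{i<j<k}s_{ijk}^3$, with $s_{ijk}=s_{ij}+s_{jk}+s_{ik}$. This is the combination taken from the six point string amplitude in \cite{GW}. Here it follows from four points.

Each bracket is a graph with a vertex for every label and an edge for every factor $s$. Momentum conservation removes graphs with a vertex of valence one, see also \cite{KMT}. As all valences are at least two, the soft leg enters the brackets only at order $q^2$. The Pochhammer symbols account for $\nu_n$. Hence \eqref{eq:alln} solves \eqref{eq:main} provided $\K P_d=0$.

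Call a vertex marked if it carries a factor $q_i=-q\cdot k_i$, and let $v_A$ be the valence of vertex $A$. The derivatives in \eqref{eq:K} act either on one vertex or on two vertices with equal labels. As a result $4\K$ maps a graph to the sum of the following terms.
\begin{enumerate}
\item Delete an edge at $A$ and mark its other end, with weight $v_A+3$.
\item Replace a pair of edges $AB$, $AC$ by $BC$ and mark $A$, with weight $-1$.
\item Contract a simple edge $AB$ and mark the new vertex, with weight $(v_A+v_B)-(10+v_A+v_B-2)=-8$.
\item Merge two non-adjacent vertices $A$ and $B$. Then either delete an edge that came from $B$ and mark its other end, with weight $v_A$ (and vice versa), or replace edges $AC$, $BD$ by $CD$ and mark the merged vertex, with weight $-1$.
\end{enumerate}
Graphs with a loop, an unmarked vertex of valence one or an isolated marked vertex vanish. The remaining marked graphs are
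\begin{align*}
m_0&=\gs{q_1s_{12}^2}\,,&m_1&=\gs{q_1s_{12}^3}\,,&m_2&=\gs{q_1s_{12}s_{23}s_{31}}\,,\\
m_3&=\gs{q_1s_{12}s_{23}^2}\,,&e_1&=\gs{q_1s_{12}^4}\,,&e_2&=\gs{q_1s_{12}^2s_{13}^2}\,,\\
e_3&=\gs{q_1s_{12}^2s_{23}^2}\,,&e_4&=\gs{q_1s_{12}^2s_{23}s_{31}}\,,&e_5&=\gs{q_1s_{12}s_{23}^2s_{31}}\,,\\
e_6&=\gs{q_1s_{12}s_{23}s_{34}s_{41}}\,,&e_7&=\gs{q_1s_{12}^2s_{34}^2}\,,&e_8&=\gs{q_1s_{12}s_{23}^3}\,,\\
e_9&=\gs{q_1s_{12}s_{23}s_{34}s_{42}}\,,&e_{10}&=\gs{q_1s_{12}s_{23}s_{34}^2}\,.
\end{align*}
The outcome is listed in table \ref{tab}. Inserting the coefficients above gives $\K P_d=0$ in all four cases.

\begin{table}[t]
\caption{\label{tab}The action of $4\K$ on the graph sums, and their values at the three kinematic points defined in the text.}
\footnotesize
\begin{ruledtabular}
\begin{tabular}{llrrr}
graph & $4\K$ & $\mathsf s_4$ & $\mathsf s_5$ & $\mathsf s_6$\\ \hline
$s_{12}^2$ & $0$ & 24 & 36 & 180\\ \hline
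$s_{12}^3$ & $36m_0$ & 24 & 48 & 180\\
$s_{12}s_{23}s_{31}$ & $-24m_0$ & 48 & 96 & 1620\\ \hline
$s_{12}^4$ & $56m_1$ & 72 & 180 & 1260\\
$s_{12}^2s_{23}^2$ & $8m_1-4m_2+28m_3$ & 144 & 336 & 5400\\
$s_{12}^2s_{23}s_{31}$ & $-16m_1+24m_2+8m_3$ & 0 & 12 & 540\\
$s_{12}s_{23}s_{34}s_{41}$ & $-36m_2+16m_3$ & 288 & 708 & 21060\\
$s_{12}^2s_{34}^2$ & $-16m_2+32m_3$ & 576 & 1296 & 32400\\ \hline
$s_{12}^5$ & $80e_1$ & 120 & 480 & 2340\\
$s_{12}^3s_{23}^2$ & $12e_1+18e_2+24e_3-6e_4+16e_8$ & 144 & 576 & 5400\\
$s_{12}^3s_{23}s_{31}$ & $-16e_1-6e_3+42e_4+14e_8$ & 96 & 240 & 10260\\
$s_{12}^2s_{23}^2s_{31}$ & $-8e_1+12e_3+24e_4+24e_5-4e_8$ & $-48$ & $-96$ & $-540$\\
$s_{12}^2s_{23}s_{34}s_{41}$ & $14e_3-22e_4-8e_5+24e_6+10e_8-4e_9+12e_{10}$ & 192 & 720 & 11340\\
$s_{12}s_{23}s_{34}s_{41}s_{13}$ & $-8e_2-32e_4+6e_5+12e_6+22e_9-4e_{10}$ & $-96$ & $-192$ & $-4860$\\
$s_{12}^2s_{23}s_{34}^2$ & $-8e_2+16e_3-8e_4+4e_5+12e_7+8e_8+20e_{10}$ & 0 & 384 & 0\\
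$s_{12}s_{23}s_{31}s_{14}^2$ & $-16e_2-12e_3+12e_4-4e_6-e_7+4e_8+14e_9+14e_{10}$ & 288 & 768 & 48600\\
$s_{12}^3s_{34}^2$ & $24e_3-24e_4+36e_7+24e_8$ & 576 & 1728 & 32400\\
$s_{12}s_{23}s_{34}s_{45}s_{51}$ & $-50e_6-5e_7+20e_9+20e_{10}$ & 960 & 2880 & 247860\\
$s_{12}s_{23}s_{31}s_{45}^2$ & $-24e_6-24e_7+24e_9+24e_{10}$ & 1152 & 3456 & 291600
\end{tabular}
\end{ruledtabular}
\end{table}

It remains to compare with the string at low multiplicity. Three kinematic points suffice:
\begin{itemize}
\item $\mathsf s_4$: four legs with $(s_{12},s_{13},s_{23})=(2,-1,-1)$;
\item $\mathsf s_5$: five legs with $s_{12}=s_{13}=s_{23}=1$, $s_{45}=3$ and all other $s_{ij}=-1$;
\item $\mathsf s_6$: six legs with $s_{ij}=3$ within $\{1,2,3\}$ and within $\{4,5,6\}$, and $s_{ij}=-2$ otherwise.
\end{itemize}
At $\mathsf s_5$ and $\mathsf s_6$ the matrix $s_{ij}$ has rank $n-1$, so the Gram determinant does not vanish. At the three points the table gives
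\begin{equation}\label{eq:values}
P_2=(6,9,45)\,,\quad P_3=(4,8,\tfrac{435}4)\,,\quad P_4=(18,\tfrac{351}8,\tfrac{11115}8)\,,\quad P_5=(24,81,7182)\,.
\end{equation}

At four points there is one symmetric polynomial in each of these degrees, and the first entries agree with \eqref{eq:VS}. By \eqref{eq:unique} this settles $d\leq3$. In the present conventions the five point results of \cite{Boels} read
\begin{equation}
A_5^{(4)}=\frac{7\zeta(7)}{64}\left(13[s_{12}^4]+6[s_{12}^2s_{34}^2]\right),\qquad
A_5^{(5)}=\frac{\zeta(3)\zeta(5)}{60}\left(71[s_{12}^5]+25[s_{12}^3s_{34}^2]\right),
\end{equation}
where square brackets sum the distinct permutations of a monomial. At $\mathsf s_5$ the four brackets are $90$, $39$, $240$ and $96$, which matches the second entries of \eqref{eq:values}. This settles $d=4$. There are two symmetric quintics at five points \cite{Boels5}, and the table shows that the soft limit and the value at $\mathsf s_5$ distinguish them. Hence $d=5$ is correct at five points, and only the value at $\mathsf s_6$ is left.

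\subsection{An exact six point value}

The chiral correlators at six points are combinations of Parke-Taylor forms, which span a six dimensional space modulo total derivatives \cite{MSS}. On this space the sphere integral equals its field theory limit composed with an operator $U=1+\mathcal O(\alpha'^3)$, whose expansion has uniform transcendental weight \cite{SS,BD}.

At the kinematic point $t\,\mathsf s_6$ no channel invariant vanishes and $U$ commutes with $S_3\times S_3$. Each factor permutes a Parke-Taylor basis and so acts by its regular representation. The space thus splits into two inequivalent one dimensional representations and $\mathbf2\otimes\mathbf2$. On these $U$ has eigenvalues $U_1$, $U_2$ and $U_3$. It follows that
\begin{equation}
\tilde A_6=t^{-3}\,(R_1U_1+R_2U_2+R_3U_3)
\end{equation}
for some constants $R_i$.

Two eigenvalues follow from the complex Selberg integral \cite{DF}. With $G(x)=\Gamma(x)/\Gamma(1-x)$,
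\begin{equation}
\int\prod_{j=1}^3d^2z_j\,|z_j(1-z_j)|^{2\alpha-2}\prod_{i<j}|z_{ij}|^{4\beta}=6\pi^3\prod_{j=0}^2\frac{G((j+1)\beta)\,G(\alpha+j\beta)^2}{G(\beta)\,G(2\alpha+(j+2)\beta)}\,.
\end{equation}
For $\alpha=2t$ and $\beta=-\frac32t$ this is the integral for the sum of the six basis forms, and dividing by its leading term gives $U_1$. Multiplying the form by the Vandermonde determinant reverses its symmetry and shifts $\beta$ by $\frac12$. Write $\gamma_m=\gamma(mt/2)$. By the duplication formula the shift replaces $\gamma_m$ by $\gamma_{2m}/\gamma_m$ for odd $m$. This gives $U_2$ up to a rational function of $t$, which is fixed by uniform weight.

The last eigenvalue follows from Varchenko's determinant formula \cite{Varchenko}. Here it reads $\det U=\prod_{i<j}\gamma(s_{ij})^2\prod\gamma(s_{ijk})$, with the second product over the ten three particle channels. Altogether
\begin{equation}
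U_1=\frac{\gamma_2^3\,\gamma_6\,\gamma_9}{\gamma_1^3\,\gamma_3^2\,\gamma_4^3}\,,\qquad
U_2=\frac{\gamma_2^3\,\gamma_{18}}{\gamma_4^6\,U_1}\,,\qquad
U_3=\left(\frac{\gamma_6}{\gamma_2\gamma_4}\right)^3,
\end{equation}
with expansions
\begin{align}
\log U_1&=60\,\zeta(3)t^3+792\,\zeta(5)t^5+\tfrac{22365}2\,\zeta(7)t^7+\ldots\,,\nonumber\\
\log U_2&=396\,\zeta(3)t^3+22752\,\zeta(5)t^5+\tfrac{2710323}2\,\zeta(7)t^7+\ldots\,,\\
\log U_3&=36\,\zeta(3)t^3+252\,\zeta(5)t^5+1764\,\zeta(7)t^7+\ldots\,.\nonumber
\end{align}

The coefficients of $t^{-3}$, $t^0$ and $t^3$ in $\tilde A_6$ have already been established to be $0$, $\frac{15}2\zeta(3)$ and $1305\,\zeta(3)^2$. These three conditions fix the $R_i$:
\begin{multline}
\tilde A_6=\frac{5U_1+U_2-6U_3}{64\,t^3}=\frac{15}2\zeta(3)+\frac{1575}4\zeta(5)\,t^2+1305\,\zeta(3)^2t^3\\
+\frac{700245}{32}\zeta(7)\,t^4+143640\,\zeta(3)\zeta(5)\,t^5+\ldots
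\end{multline}
The last coefficient is $(4)_2\cdot7182$, in agreement with \eqref{eq:values}. This completes the derivation of \eqref{eq:alln}.

The $\zeta(5)$ and $\zeta(7)$ terms were not used. They equal $(\frac52)_2\cdot45$ and $(\frac72)_2\cdot\frac{11115}8$, as predicted. The second equality is a test of \eqref{eq:main} at an unprotected order by a method which does not involve the light-cone gauge.

\section{Conclusion and discussion}

MRV tree amplitudes of the IIB superstring have been shown to realize ten dimensional conformal symmetry non-linearly, to all orders in $\alpha'$. This reduces the input needed at order $\alpha'^{\,d+3}$ from $2d$ legs to $d$ legs and one number, and it extends the known all-multiplicity results by two orders. Beyond $\alpha'^8$ the reduction holds equally, but the input has not been evaluated here.

The symmetry has a geometric reading. The transformation \eqref{eq:sym} acts as a diffeomorphism on $H^{1/2}\eta_{\mu\nu}$, which is the string frame metric of a D-instanton background \cite{GGP}. Invariant functionals can then be built from its curvature as in \cite{KS}. For instance, the $\zeta(3)$ terms in \eqref{eq:alln} are generated by the volume $\int H^{5/2}$.

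A possible origin of the symmetry is fermionic T-duality \cite{BM} along the sixteen supersymmetries of this background. Formally this keeps the metric fixed and multiplies $e^\phi=H$ by $(x^2)^4$, which is the action of an inversion on $H$. This observation is heuristic and was not used above. Making it precise could show what remains of the symmetry beyond the MRV sector and at higher genus, where \eqref{eq:main} is not expected to hold.

\end{document}
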